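# Sharp bounds on the heat and noise of a quantum pump with a superconducting lead

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a periodically driven conductor between a normal lead and a superconducting lead, at arbitrary frequency, amplitude, temperature and bias. Within Floquet scattering theory we prove that the average heat current exceeds the Joule heat by at least $(\gamma/8e^2)\coth(\gamma/4k_BT)$ times the shot noise, where $\gamma=\hbar\omega$ at zero bias. This coefficient is the best possible. We also find the exact minimum of the heat for every value of the pumped charge. It is a polygon inscribed in the Joule parabola, is independent of temperature, and is linear in the charge for weak pumping. It follows that an optimal pump is free of shot noise and quantized at any frequency, and that the pumping efficiency has a sharp limit fixed by $2eV/\hbar\omega$.

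---

A parametric pump [1] moves charge at the price of heat. Avron *et al.* [2] showed that, in the adiabatic regime at zero temperature, this heat is at least the Joule heat of the instantaneous current. They called a pump optimal when the two are equal, and found that it is then noiseless and transfers an integer charge. Wang and Wang [3] carried these results over to a normal–superconducting (NS) structure, and identified the excess over the Joule heat with the shot noise. Related adiabatic identities are known for weak pumping [4], for $\hbar\omega\ll k_BT$ [5], and for driven quantum dots [6,7].

Beyond the adiabatic regime, Potanina *et al.* [8] have bounded the entropy production from below by expressions that are quadratic in small currents. Their uncertainty relation and its later relatives [9], some of which cover NS structures, limit the noise from below. Tesser *et al.* [10] have limited the excess noise of a driven normal conductor from above by a weighted sum of sideband currents, which becomes a bound in terms of power when the temperature bias is large. To our knowledge, neither a sharp relation among heat, Joule heat and noise, nor the least heat needed to pump a given charge, has been established at arbitrary frequency.

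In this paper we obtain both, for any number of channels and any energy dependence of the scattering. The first result, Eq. (15), is the finite-frequency counterpart of the relation of Ref. [3]. The second, Eq. (19), gives the minimum heat at given charge. It belongs to a family of joint bounds on heat, charge and noise, Eq. (18), each of which is attained at zero temperature. All of these bounds retain the full time-dependent Joule heat. After deriving them, we construct pumps that show their sharpness and examine the double barrier pump of Ref. [3].

We start from the Floquet description [11,12] of noninteracting carriers in the wide-band limit. The normal lead has $M$ orbital channels, temperature $T$, and voltage $V$ relative to the superconductor. The pairing is singlet and spin is conserved. For now the gap is the largest energy scale, so every carrier returns to the normal lead. Orbital channel $j$ contains a spin-up electron channel $\alpha=(j,e)$ and a spin-down hole channel $\alpha=(j,h)$, with charges $q_\alpha=\pm1$. We set $e=k_B=1$, measure energy in units of $\hbar\omega$, and write $\tau=\omega t$ and $v=2eV/\hbar\omega$.

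The drive mixes only energies $n+\epsilon$ with integer $n$ and a common $\epsilon\in[0,1)$. On such a ladder, the state $a=(\alpha,n)$ has the following energy, measured from its chemical potential, and incoming occupation:

$$
x_a=n+\epsilon-\frac{q_av}{2},\qquad f_a=f(x_a)=\frac1{1+e^{x_a/T}} .\tag{1}
$$

Scattering on the ladder is described by a unitary matrix ${\cal S}(\epsilon)$, about which we make two assumptions. First, the drive is smooth, so that ${\cal S}_{ab}$ decays uniformly and faster than any power of $|n_a-n_b|$. Second, carriers do not accumulate in the scatterer:

$$
\sum_{n_a>0\ge n_b}|{\cal S}_{ab}|^2=\sum_{n_b>0\ge n_a}|{\cal S}_{ab}|^2 .\tag{2}
$$

For a ladder that ends at a band edge, Eq. (2) follows from unitarity. Both sides then equal the number of states with $n\le0$, minus $\sum_{n_a,n_b\le0}|{\cal S}_{ab}|^2$. We keep this property in the wide-band limit. It implies the sum rule

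$$
\sum_{ab}|{\cal S}_{ab}|^2(z_b-z_a)=0\tag{3}
$$

for any sequence $z_a$ that is a step at $n=0$ plus an absolutely summable remainder. The step is covered by Eq. (2). The remainder drops out because the rows and columns of $|{\cal S}_{ab}|^2$ sum to one.

Let $\hat f$ and $\hat q$ be the diagonal matrices of occupations and charges. The outgoing carriers have the density matrix $F={\cal S}\hat f{\cal S}^\dagger$ and the occupations $g_a=F_{aa}$. The matrix $F-\hat f=[{\cal S},\hat f]{\cal S}^\dagger$ decays faster than any power of $|n_a|+|n_b|$, which justifies the rearrangements of sums below. With $\langle\cdots\rangle=\int_0^1d\epsilon\,\cdots$, the number of carriers and the heat delivered per cycle through channel $\alpha$ are

$$
N_\alpha=\Big\langle\sum_n(g_a-f_a)\Big\rangle,\qquad W_\alpha=\Big\langle\sum_nx_a(g_a-f_a)\Big\rangle .\tag{4}
$$

The pumped charges are $Q_j=N_{je}-N_{jh}$ and $Q=\sum_jQ_j$, and the total heat is $W=\sum_\alpha W_\alpha$. The time-resolved carrier current is

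$$
N_\alpha(\tau)=\Big\langle\sum_{nn'}e^{-i(n-n')\tau}(F-\hat f)_{\alpha n,\alpha n'}\Big\rangle ,\tag{5}
$$

and $Q_j(\tau)=N_{je}(\tau)-N_{jh}(\tau)$. In ordinary units the electric current is $I_j(t)=e\omega Q_j(\tau)/2\pi$ and the average heat current is $I_q=\hbar\omega^2W/2\pi$. The Joule resistance of Ref. [2] is $h/4e^2$ for a spin-degenerate channel. Denoting a cycle average by a bar, the Joule heat per cycle is

$$
W_J=\frac14\sum_j\overline{Q_j(\tau)^2}=\frac14\sum_jQ_j^2+W_{ac},\qquad W_{ac}=\frac14\sum_j\overline{[Q_j(\tau)-Q_j]^2}.\tag{6}
$$

The variance per cycle of the charge transferred over many cycles is [11,12]

$$
C=\Big\langle\sum_{ab}|A_{ab}|^2f_a(1-f_b)\Big\rangle,\qquad A={\cal S}^\dagger\hat q{\cal S}-\hat q .\tag{7}
$$

Symmetrizing in $a$ and $b$ splits $C$ into a thermal part $\langle\sum_a(A^2)_{aa}f_a(1-f_a)\rangle$ and a shot noise $\frac12\langle\|[A,\hat f]\|^2\rangle$, where $\|\cdot\|$ is the Hilbert–Schmidt norm. We have $(A^2)_{aa}=-2q_aA_{aa}$ and $\partial_Vf_a=q_af_a(1-f_a)/T$. The thermal part is therefore $-2T\partial_VQ$, with the derivative taken at fixed ${\cal S}$. Since $[A,\hat f]={\cal S}^\dagger[\hat q,F]{\cal S}$, the shot noise is

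$$
C_{sh}=C+2T\partial_VQ=\frac12\big\langle\|[\hat q,F]\|^2\big\rangle=4\big\langle\|F_{eh}\|^2\big\rangle ,\tag{8}
$$

where $F_{eh}$ is the electron–hole block of $F$. In ordinary units $C_{sh}=\pi(S_I-4k_BTG)/e^2\omega$, where $S_I$ is the zero-frequency noise power and $G$ is the differential conductance of the driven system at fixed ${\cal S}$. Finally, Eq. (3) with $z_a=f_a^2$ states that ${\rm Tr}(F^2-\hat f^2)=0$. Hence

$$
\sum_a(f_a^2-g_a^2)=\sum_{a\ne b}|F_{ab}|^2\ \ge\ 2\|F_{eh}\|^2 .\tag{9}
$$

We first split off the ac Joule heat, by a completion of the square familiar from bosonization. Multiply the outgoing wave in each channel by $U=e^{i\chi_\alpha(\tau)}=\sum_kU_ke^{-ik\tau}$, with $\chi_\alpha$ smooth and periodic. Its coefficients obey

$$
\sum_kk|U_k|^2=-\overline{\chi_\alpha'}=0,\qquad \sum_kk^2|U_k|^2=\overline{\chi_\alpha'^2}.
$$

Now write $UFU^\dagger-\hat f=U(F-\hat f)U^\dagger+(U\hat fU^\dagger-\hat f)$. The first of the two identities shows that $N_\alpha$ is unchanged. The same decomposition, with a step in place of $\hat f$, shows that $U{\cal S}$ still satisfies Eq. (2). The shot noise is also unchanged, because $U$ commutes with $\hat q$.

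For the heat we use $U^\dagger\hat xU=\hat x-\chi_\alpha'$ and $\int x[f(x-k)-f(x)]dx=k^2/2$. These give $W_\alpha\to W_\alpha-\overline{\chi'_\alpha N_\alpha(\tau)}+\frac12\overline{\chi_\alpha'^2}$. The choice $\chi'_\alpha=N_\alpha(\tau)-N_\alpha$ produces a pump with the same $Q_j$ and $C_{sh}$, and with heat

$$
W-\frac12\sum_\alpha\overline{[N_\alpha(\tau)-N_\alpha]^2}\ \le\ W-W_{ac}.\tag{10}
$$

So any lower bound on $W$ in terms of $Q_j$ and $C_{sh}$ that holds for all ${\cal S}$ also holds for $W-W_{ac}$.

Now we derive the relation between heat and noise. The usual proof of the second law in scattering theory applies Jensen's inequality to the Fermi entropy [13]. Our main step is to replace this entropy by one adapted to the discrete ladder. We take $T>0$. The case $T=0$ follows by taking the limit at fixed ${\cal S}$.

Let $\gamma$ be the smallest nonzero value of $|k-v|$ over integers $k$, so that $\gamma=1$ at zero bias. Distinct levels $x_a$ of one ladder are at least $\gamma$ apart. For each $\epsilon$, let $\rho(x)$ be the function that equals $f(x)$ at all these levels and is linear between neighboring ones. We have $f(x)-f(x+\delta)\le\tanh(\delta/4T)$, and $\tanh(\delta/4T)/\delta$ decreases with $\delta$. The inverse function $\zeta=\rho^{-1}$ therefore satisfies

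$$
\zeta'(u)\le-K,\qquad K=\gamma\coth(\gamma/4T).\tag{11}
$$

It follows that $H(u)=\int_0^u\zeta(u')du'+Ku^2/2$ is concave on $[0,1]$. Since $g_a=\sum_b|{\cal S}_{ab}|^2f_b$, Jensen's inequality gives $H(g_a)\ge\sum_b|{\cal S}_{ab}|^2H(f_b)$.

The function $\zeta(u)$ differs from $T\ln[(1-u)/u]$ by at most one. Thus $H(f_a)$ approaches its limits exponentially as $n\to\pm\infty$, and Eq. (3) applies with $z_a=H(f_a)$. We conclude that $\sum_a[H(g_a)-H(f_a)]\ge0$. By Eq. (9), this reads

$$
\sum_a\int_{f_a}^{g_a}\zeta(u)\,du\ \ge\ \frac K2\sum_{a\ne b}|F_{ab}|^2 .\tag{12}
$$

Next we compare the left side with the heat. For any real $\lambda$,

$$
\int_{f_a}^{g_a}[x_a-\lambda-\zeta(u)]\,du\ \ge\ -\int_0^\lambda[\rho(x_a-\xi)-f_a]\,d\xi .\tag{13}
$$

Indeed, the left side is convex in $g_a$ and is least at $g_a=\rho(x_a-\lambda)$. This least value vanishes at $\lambda=0$, and its derivative with respect to $\lambda$ is $-[\rho(x_a-\lambda)-f_a]$.

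The distances from $x_a$ to the other levels do not depend on $n$ or $\epsilon$. In a given channel we can therefore write

$$
\rho(x_a-\xi)=c\,f(x_a-\xi_1)+(1-c)f(x_a-\xi_2),\qquad c\,\xi_1+(1-c)\xi_2=\xi,
$$

with $c,\xi_1,\xi_2$ independent of $n$ and $\epsilon$. Summing over $n$ and averaging over $\epsilon$ amounts to integrating over $x_a$, and $\int[f(x-\xi)-f(x)]dx=\xi$. The right side of Eq. (13) thus adds up to exactly $-\lambda^2/2$. Setting $\lambda=N_\alpha$, we find

$$
W_\alpha-\frac12N_\alpha^2\ \ge\ \Big\langle\sum_n\int_{f_a}^{g_a}\zeta(u)\,du\Big\rangle .
$$

We sum over channels and use $N_{je}^2+N_{jh}^2\ge Q_j^2/2$, together with Eqs. (8), (9) and (12). The result is $W\ge\frac14\sum_jQ_j^2+KC_{sh}/4$. Equation (10) then supplies the ac Joule heat:

$$
W\ \ge\ W_J+\frac\gamma4\coth\Big(\frac\gamma{4T}\Big)C_{sh}.\tag{14}
$$

In ordinary units, our first result is

$$
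\boxed{\,I_q\ \ge\ \frac h{4e^2}\sum_j\overline{I_j(t)^2}+\frac{\gamma}{8e^2}\coth\Big(\frac{\gamma}{4k_BT}\Big)\,\big(S_I-4k_BTG\big)\,}\tag{15}
$$

where $\gamma$ is now the smallest nonzero value of $|k\hbar\omega-2eV|$. The ordinary Fermi entropy would give only $K=4T$, and the noise term would be lost at zero temperature.

We turn to the least heat needed to pump a given charge. The identity $f(x)=\int dy\,[-f'(y)]\,\theta(y-x)$ expresses $F$ as an average of projections $F_y={\cal S}\Pi_y{\cal S}^\dagger$, where $\Pi_y$ projects onto the states with $x_a<y$. The heat and the charges are linear in $F-\hat f$, and $C_{sh}$ is convex in $F$. It is therefore enough to prove a linear inequality for each $y$ and $\epsilon$, and then average.

Label the levels as $x_a=y+s_\alpha+\ell$, with $\ell\in\mathbb Z+\frac12$ and $s_\alpha\in[-\frac12,\frac12)$. The filled incoming levels are those with $\ell<0$. The offset $s_\alpha$ takes one value $s_e$ for electrons and one value $s_h$ for holes. Each is uniformly distributed as $\epsilon$ varies, so $s=s_e-s_h$ has zero mean. Moreover $|s|<1$, and $s\equiv-v$ modulo one. Hence, with $\{v\}$ the fractional part of $v$, the offset $s$ equals $1-\{v\}$ with probability $\{v\}$, and $-\{v\}$ otherwise.

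Put $u_a=(F_y)_{aa}\in[0,1]$. Equation (3) gives $\sum_a[u_a-\theta(-\ell)]=0$, so the common shift $y+(s_e+s_h)/2$ drops out of the heat. The argument leading to Eq. (9) gives $2\|(F_y)_{eh}\|^2\le\sum_au_a(1-u_a)$. For real $\lambda_j$ and $\kappa\ge0$, the contribution of this $y$ and $\epsilon$ to $W-\sum_j\lambda_jQ_j-\kappa C_{sh}/4$ is therefore at least

$$
\sum_a\Big\{\Big[\ell-q_a\Big(\lambda_j-\frac s2\Big)\Big][u_a-\theta(-\ell)]-\frac\kappa2u_a(1-u_a)\Big\}.\tag{16}
$$

We minimize each term separately, following the bathtub argument of Ref. [2] but on the discrete ladder. Define

$$
\Lambda(\lambda,\kappa)=\sum_\ell\max_{0\le u\le1}\Big\{(\lambda-\ell)[u-\theta(-\ell)]+\frac\kappa2u(1-u)\Big\}.\tag{17}
$$

Only finitely many terms are nonzero. The substitution $\ell\to-\ell$, $u\to1-u$ shows that $\Lambda$ is even in $\lambda$, so electrons and holes contribute equally. Averaging and using Eq. (10), we obtain

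$$
W\ \ge\ W_{ac}+\sum_j\Big[\lambda_jQ_j-2\big\langle\Lambda(\lambda_j-s/2,\kappa)\big\rangle\Big]+\frac\kappa4C_{sh}\tag{18}
$$

for all real $\lambda_j$ and all $\kappa\ge0$, at every temperature.

For $\kappa=0$ the bound has a closed form, since $\Lambda(\lambda,0)=\lambda m-m^2/2$ whenever $m$ is an integer with $|\lambda-m|\le\frac12$. Call the points of $\mathbb Z\cup(\mathbb Z-v)$ nodes. Any two neighboring nodes can be written as $m$ and $m+d$, with $m$ an integer. Here $d$ is $1-\{v\}$ or $-\{v\}$, and $d=1$ if $v$ is an integer. In every case $|d-s|\le1$.

Choose $\lambda_j=m+d/2$. Then $\lambda_j-s/2$ lies within $\frac12$ of $m$, and $\langle s\rangle=0$ gives $2\langle\Lambda\rangle=m(m+d)$. The square bracket in Eq. (18) becomes $(2m+d)p_j-m(m+d)$, where $p_j=Q_j/2$ is the number of pumped pairs. This is the chord of the parabola $p_j^2$ through the two nodes. Taking the neighboring nodes $p_j^-\le p_j\le p_j^+$ for each channel, we arrive at our second result:

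$$
\boxed{\,W\ \ge\ W_J+\sum_j(p_j-p_j^-)(p_j^+-p_j)\,}\tag{19}
$$

At zero bias the added term is $\sum_j\{p_j\}(1-\{p_j\})$. In particular, the heat per cycle is at least $\hbar\omega|Q|/2$, whatever the temperature and the number of channels. For $|Q|\ll1$ this exceeds the dc Joule bound $\hbar\omega Q^2/4M$ by the large factor $2M/|Q|$.

For energy-independent scattering at zero bias, $W$ and $Q_j$ are the energy and momenta of a loop in a compact group. The polygon is then the one given by the convexity theorem of Atiyah and Pressley [14]. Equation (19) shows that no energy dependence of the scattering can lower it, and it also covers finite bias.

Now we show that the bounds are sharp. In each orbital channel consider

$$
{\cal S}=e^{-i(m+k/2)\sigma_z\tau}\,{\cal S}_0(E)\,e^{ik\sigma_z\tau/2},\tag{20}
$$

where $m$ and $k$ are integers and $\sigma_z$ acts in electron–hole space. The matrix ${\cal S}_0$ describes a static junction with Andreev reflection probability $R(E)$, and the two phase factors shift the energies of the carriers.

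Put $d=k-v$ and $\Delta f(E)=f(E-d/2)-f(E+d/2)$. The outgoing electron occupation at $x=E+m+d/2$ is $f(x-m)+R\Delta f$. The hole occupation at $x=E-m-d/2$ is $f(x+m)-R\Delta f$. There is no ac current, and with $J=\int R\,\Delta f\,dE$ we find, per channel,

$$
p=m+J,\qquad W-W_J=J(d-J),\qquad C_{sh}=4\int R(1-R)(\Delta f)^2dE .\tag{21}
$$

For constant $R$ we have $J=Rd$. As $R$ goes from 0 to 1, these pumps run along the whole chord between $m$ and $m+d$. Equation (19) is therefore attained for every set of charges $Q_j$, at every temperature and bias. Any larger heat can be reached by an additional phase modulation $e^{i\chi(\tau)\sigma_z}$, so the set of possible values of $(Q_1,\dots,Q_M,W)$ is completely determined.

Next take $|d|=\gamma$. At $T=0$ and constant $R$, Eq. (21) gives equality in Eq. (14). At $T>0$, let ${\cal S}_0$ describe a resonant level of width $\Gamma$ with induced pairing $\Delta_0$, for which

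$$
R(E)=\frac{\Gamma^2\Delta_0^2}{|(E+i\Gamma/2)^2-\Delta_0^2|^2}.
$$

As $\Delta_0/\Gamma\to0$ and $\Gamma\to0$, the function $R$ becomes small and concentrated at $E=0$. Then

$$
\frac{W-W_J}{C_{sh}}\to\frac{\gamma}{4|\Delta f(0)|}=\frac\gamma4\coth\frac\gamma{4T}.
$$

The coefficient in Eq. (15) thus cannot be increased at any temperature, frequency or bias.

At $T=0$, each of the inequalities (18) is also attained by a unitary Floquet matrix. Only $y=0$ contributes, and exactly one of the two levels $(j,e,\ell)$ and $(j,h,-\ell)$ is filled. Rotate this pair so that its occupations become $u_\ell$ and $1-u_\ell$, where $u_\ell$ is the maximizer in Eq. (17) for $\lambda=\lambda_j-s/2$. Only finitely many pairs need to be rotated. The only off-diagonal elements of $F$ then lie between electrons and holes, and every step leading to Eq. (18) is an equality.

The family (18) also controls very noisy pumps. Equation (17) is the maximum of

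$$
\int dx\,\Big\{(\lambda-x)[u(x)-\theta(-x)]+\frac\kappa2u(x)[1-u(x)]\Big\}
$$

over functions $0\le u(x)\le1$ that are constant between consecutive integers. Dropping the last restriction gives $\Lambda\le\lambda^2/2+\kappa^2/24$. At zero bias, the choices $\lambda_j=Q_j/2$ and $\kappa=3C_{sh}/2M$ lead to

$$
W\ \ge\ W_J+\frac{3\,C_{sh}^2}{16M}.\tag{22}
$$

The shot noise therefore grows at most as the square root of the excess heat.

We can now characterize the optimal pump, defined by $W=W_J$, without any adiabatic assumption. By Eq. (14) it has no shot noise, and by Eq. (19) every $Q_j/2$ is a node. At zero bias each orbital channel thus transfers a whole number of pairs. This conclusion is stable: at zero bias, $Q_j/2$ lies within $2(W-W_J)$ of an integer, and $C_{sh}\le4(W-W_J)\tanh(1/4T)$.

Equation (19) also limits energy conversion. The drive supplies the work $W+vQ/2$ per cycle. For $v>0$, the chord that starts at the origin gives $W\ge(\lfloor v\rfloor+1-v)Q/2$. The efficiency of pumping a charge $Q>0$ against the bias therefore obeys

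$$
\eta=\frac{vQ/2}{W+vQ/2}\ \le\ \frac{v}{\lfloor v\rfloor+1}.\tag{23}
$$

If the device is run as a motor, its output $-(W+vQ/2)$ is largest at a node. The output per cycle is hence at most $M\max_{m\in\mathbb Z}m(v-m)$, so no motor can operate when $2e|V|\le\hbar\omega$. Both limits are attained by Eq. (20) at every temperature.

As an example we take the symmetric double barrier pump of Ref. [3] at zero bias, with energy-independent scattering. Two delta barriers a distance $2L$ apart have their strengths modulated by $X_1\sin\tau$ and $X_2\sin(\tau+\phi)$. At resonance and to first order in the modulation, Ref. [3] finds that the Andreev amplitude is unchanged and that

$$
{\cal S}_{ee}=-\frac{i}{k_F}\big[X_1\sin\tau+e^{-4ik_FL}X_2\sin(\tau+\phi)\big],
$$

in units where the Fermi velocity is $2k_F$. Writing ${\cal S}_{ee}=r_+e^{-i\tau}+r_-e^{i\tau}$, we have

$$
|r_\pm|^2=\frac{|X_1+X_2e^{-i(4k_FL\pm\phi)}|^2}{4k_F^2}.\tag{24}
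$$

An electron gains or loses one quantum with probability $|r_\pm|^2$, and the signs are reversed for a hole. Unitarity gives $F_{eh}=[{\cal S}_{ee},\hat f]{\cal S}_{he}^\dagger$ to first order. To second order in the modulation,

$$
W=|r_+|^2+|r_-|^2,\qquad Q=2(|r_+|^2-|r_-|^2),\qquad C_{sh}=4W\Big(\coth\frac1{2T}-2T\Big).\tag{25}
$$

The Joule heat is of fourth order, so the original bound reduces here to $W\ge0$. In contrast, both new bounds are reached at this order. Equation (19) is saturated for $X_1=X_2$ and $\phi=\pi\pm4k_FL$. Equation (14) is saturated at $T=0$ for all parameters, in agreement with the proportionality of heat and noise found in Ref. [4]. For $T\gg1$ we get $W=\frac32TC_{sh}$, the adiabatic ratio that follows from Ref. [5], whereas the resonant level above approaches $TC_{sh}$. The adiabatic ratio is therefore not a valid bound in general.

Two extensions follow from the same proofs. First, at zero bias the gap may be finite. We add the quasiparticle channels of the superconductor, with $q_\alpha=0$ and the same temperature, and set ${\cal S}=1$ on them wherever they are closed. Then $W$ is the heat given to both leads. The noise $C_{sh}=\frac12\langle\|[\hat q,F]\|^2\rangle$ is still at most $2\langle\sum_{a\ne b}|F_{ab}|^2\rangle$, which is all that Eq. (14) requires. The new channels contribute nonnegative terms to Eq. (16) at $\kappa=0$. Equations (14) and (19) thus remain valid.

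Second, Eqs. (11)–(13) apply to any normal multiterminal conductor at a common temperature, with $\gamma$ the smallest nonzero value of $|k+\mu_\alpha-\mu_\beta|$. There the heat exceeds the Joule heat by at least $K/2$ times the sum of the shot noises of all leads.

In summary, we have extended the relation among heat, Joule heat and shot noise in an NS pump to arbitrary frequency, amplitude, temperature and bias, as an inequality with the best possible coefficient. We have found the exact minimum heat for every pumped charge, and from it sharp limits on the efficiency of pumps and the output of motors. The results concern cycle averages and noninteracting carriers. The joint bounds (18) on heat, charge and noise hold at all temperatures, but for $\kappa>0$ we have shown them to be attained only at $T=0$.

---

[1] P. W. Brouwer, Phys. Rev. B **58**, R10135 (1998).

[2] J. E. Avron, A. Elgart, G. M. Graf, and L. Sadun, Phys. Rev. Lett. **87**, 236601 (2001).

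[3] B. Wang and J. Wang, arXiv:cond-mat/0207495.

[4] M. Moskalets and M. Büttiker, Phys. Rev. B **66**, 035306 (2002).

[5] J. E. Avron, A. Elgart, G. M. Graf, and L. Sadun, J. Stat. Phys. **116**, 425 (2004).

[6] M. F. Ludovico, M. Moskalets, D. Sánchez, and L. Arrachea, arXiv:1604.02953.

[7] L. Arrachea and R. López, arXiv:1803.10035.

[8] E. Potanina, C. Flindt, M. Moskalets, and K. Brandner, Phys. Rev. X **11**, 021013 (2021).

[9] K. Brandner and K. Saito, Phys. Rev. Lett. **135**, 046302 (2025); S. Vidal and R. López, arXiv:2606.21555; G. Blasi, R. López, M. Moskalets, and S. Ryu, arXiv:2611.27884.

[10] L. Tesser, J. Balduque, and J. Splettstoesser, arXiv:2509.07583.

[11] M. Moskalets and M. Büttiker, Phys. Rev. B **66**, 205320 (2002); **70**, 245305 (2004).

[12] M. P. Anantram and S. Datta, Phys. Rev. B **53**, 16390 (1996).

[13] G. Nenciu, J. Math. Phys. **48**, 033302 (2007); K. Brandner, arXiv:2002.11063.

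[14] M. F. Atiyah and A. N. Pressley, in *Arithmetic and Geometry*, Vol. II, Progr. Math. **36** (Birkhäuser, Boston, 1983), p. 33.
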